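\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ak}{{\mathcal A}}
\newcommand{\Ck}{{\mathcal C}}
\newcommand{\Ek}{{\mathcal E}}
\newcommand{\Nk}{{\mathcal N}}
\newcommand{\Pk}{{\mathcal P}}
\newcommand{\Xk}{{\mathcal X}}
\newcommand{\Yk}{{\mathcal Y}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Sig}{\Sigma}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

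\title[Diophantine property of positive matrices]
{Diophantine property of positive matrices and zeros of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Solomyak and Takahashi that almost every tuple of positive matrices in $GL_d(\R)$, or in $SL_d(\R)$, is strongly Diophantine. Along a suitable segment of tuples, the distance between two products is bounded below in terms of a polynomial. Positivity forces this polynomial to have a bounded number of zeros near the segment, and it remains to factor it.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Diophantine property of matrices}
How close to each other can two long products of given matrices be? Fix integers $d,m\ge 2$ and put $\Lam=\{1,\ldots,m\}$. For a tuple $\Ak=(A_i)_{i\in\Lam}$ of $d\times d$ matrices and a word $\bi=i_1\ldots i_n$, we abbreviate $A_{i_1}\cdots A_{i_n}$ to $A_\bi$. Vectors carry the Euclidean norm and matrices the operator norm.

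\begin{dfn}[\cite{ST}]
A tuple $\Ak\in GL_d(\R)^m$ is {\em strongly Diophantine} if, for some $c>0$,
\begin{equation}\label{eq-dioph}
\|A_\bi-A_\bj\|>c^n\quad\mbox{for all $n\ge1$ and all distinct $\bi,\bj\in\Lam^n$.}
\end{equation}
\end{dfn}

Conditions of this kind go back to Gamburd, Jakobson, and Sarnak \cite{GJS}, who allowed inverses in the words and asked whether the corresponding property is typical in $SU(2)$. For almost every pair in $SO(3)$, Kaloshin and Rodnianski \cite{KR} obtained a lower bound of the form $c^{n^2}$. Varj\'u \cite{Varju} reached an exponential bound in a one-parameter family of pairs of affine maps of the line, outside a set of parameters of Hausdorff dimension zero.

In fractal geometry, \eqref{eq-dioph} plays the role of Hochman's exponential separation condition \cite{Hochman}. For $d=2$ it is the main hypothesis in the dimension formulas for Furstenberg measures \cite{HS} and for attractors of projective iterated function systems \cite[Theorem 1.7]{ST}. For related results on non-linear systems, see Rapaport \cite{Rapaport} and K\"aenm\"aki \cite{Kaenmaki}.

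\medskip

Solomyak and Takahashi showed that \eqref{eq-dioph} is typical in the presence of an invariant cone. A {\em simplicial cone} is a set $\Sig=T\bigl([0,\infty)^d\bigr)$ with $T\in GL_d(\R)$. It is {\em strictly invariant} for a matrix $A$ if $A$ sends $\Sig\setminus\{0\}$ into the interior of $\Sig$. Equivalently, $T^{-1}AT$ is {\em positive}, meaning that all its entries are positive. Let $\Xk_{\Sig,m}\subset GL_d(\R)^m$ and $\Yk_{\Sig,m}\subset SL_d(\R)^m$ consist of the tuples all of whose members leave $\Sig$ strictly invariant. These are open subsets, and we equip them with Lebesgue measure and Haar measure, respectively.

\begin{theorem}[{\cite[Theorem 1.2]{ST}}]\label{thm-main}
For all $d,m\ge2$ and every simplicial cone $\Sig\subset\R^d$,

{\rm (i)} almost every tuple in $\Xk_{\Sig,m}$ is strongly Diophantine;

{\rm (ii)} almost every tuple in $\Yk_{\Sig,m}$ is strongly Diophantine.

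\noindent
The choice $\Sig=[0,\infty)^d$ gives the case of positive matrices.
\end{theorem}

The purpose of this note is a simpler proof of this theorem.

\begin{rem}{\em
1. The restriction $d\ge2$, tacit in \cite{ST}, is necessary because scalars commute.

2. As in the proofs of \cite{ST}, we measure distances with the norm. The theorem follows for any left-invariant Riemannian metric as well; see Section~\ref{sec-metric}.

3. The paper \cite{ST} also contains a result on general real-analytic families of iterated function systems, and the dimension formula mentioned above. We neither use nor reprove them.}
\end{rem}

Here is the idea of the proof. We join a positive tuple by a segment to a fixed tuple of rank one matrices. On this segment, two words of length $n$ with different first letters give rise to a polynomial $P(t)$ of degree at most $2n$, with $|P(0)|\ge1$, which has to be bounded from below. A typical $t$ is at distance at least $\kappa^n$ from the zeros of all these polynomials, for some $\kappa=\kappa(t)>0$. By itself this only gives a bound of the form $c^{n^2}$. However, near the segment $P$ has the same zeros as a rational function which is bounded {\em independently of $n$}. By Jensen's inequality, only boundedly many zeros of $P$ lie there. Each of the other zeros costs a constant factor, so $|P(t)|\ge c^n$.

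Several ingredients come from earlier work. From \cite{ST} we keep the outer frame: deforming the tuple by rank one matrices, reducing to words with different first letters, Fubini's Theorem, and rescaling to pass to $SL_d(\R)$. Complex parameters also appear there. Factoring the polynomial attached to a word and counting its zeros by Jensen's formula is the approach of Varj\'u \cite{Varju}; see also \cite{BBBP} for the count. He relies on the polynomials having small coefficients, whereas ours can have exponentially large ones. The bounded rational function takes the place of that hypothesis. We obtain it from a complex cone introduced by Rugh \cite{Rugh} and studied further by Dubois \cite{Dubois}.

What we replace is the core of the argument in \cite{ST}. That argument proves uniform contraction using the Hilbert metric, shows that the limit points of infinite words depend analytically on the parameter, deduces transversality of some finite order, and applies a covering lemma of Hochman \cite[Lemma 5.8]{Hochman}. None of these steps is needed here. We work with finite words only, and use nothing beyond textbook measure theory and complex analysis.

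\subsection{Structure of the paper}
Section~\ref{sec-proof} contains the proof of Theorem~\ref{thm-main}. The appendix recalls the proof of Jensen's inequality and justifies the remark on Riemannian metrics.

\section{Diophantine property of positive matrices}\label{sec-proof}

Let $\Pk$ be the set of all $m$-tuples of positive $d\times d$ matrices, invertible or not. It is open and convex in $\R^{d^2m}$. Put $e=(1,\ldots,1)^{\mathrm t}$, and write
$$
[x,y]=x_1y_2-x_2y_1\qquad\mbox{for } x,y\in\C^d.
$$

\subsection{From separation of directions to the Diophantine property}

\begin{dfn}
A tuple $\Ak\in\Pk$ is {\em separated} if, for some $c\in(0,1)$,
\begin{equation}\label{eq-sep}
\bigl|[A_\bi e,A_\bj e]\bigr|\ge c^n\quad\mbox{for all $n\ge1$ and all $\bi,\bj\in\Lam^n$ with $i_1\ne j_1$.}
\end{equation}
\end{dfn}

The separated tuples form a Borel set, since \eqref{eq-sep} is a closed condition for each rational $c$. Multiplying the matrices $A_i$ by positive scalars preserves separation, with a different $c$.

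\begin{lem}\label{lem-sep}
A separated tuple of invertible matrices is strongly Diophantine.
\end{lem}

\begin{proof}
Let $L\ge1$ be an upper bound for all $\|A_i\|$ and $\|A_i^{-1}\|$. Given distinct $\bi,\bj\in\Lam^n$, write $\bi=\bw\bu$ and $\bj=\bw\bv$, where $\bu,\bv\in\Lam^k$ and $u_1\ne v_1$. Since $|[x,y]|=|[x,y-x]|\le\|x\|\,\|y-x\|$ and $A_\bu-A_\bv=A_\bw^{-1}(A_\bi-A_\bj)$, we have
$$
c^n\le c^k\le\bigl|[A_\bu e,A_\bv e]\bigr|\le d\,L^k\|A_\bu-A_\bv\|\le d\,L^n\|A_\bi-A_\bj\|.
$$
Thus \eqref{eq-dioph} holds with the constant $c/(2dL)$.
\end{proof}

\subsection{Action on a complex cone}
Let $E_i$ be the matrix all of whose columns equal $(i,1,\ldots,1)^{\mathrm t}$, and let $\Ek=(E_i)_{i\in\Lam}\in\Pk$. Fix $\Ak\in\Pk$ and define
$$
A_i(t)=(1-t)E_i+tA_i,\qquad \Ak(t)=(A_i(t))_{i\in\Lam},\qquad t\in\C.
$$
Then $\Ak(t)\in\Pk$ for $t\in[0,1]$. We write $A_\bi(t)=A_{i_1}(t)\cdots A_{i_n}(t)$. The next lemma is the only place where positivity is used in an essential way.

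\begin{lem}\label{lem-cone}
There are $\eta\in(0,1)$ and $M\ge1$ with the following property. For every non-empty word $\bi$ and every $t$ in the open $2\eta$-neighborhood $D\subset\C$ of $[0,1]$, the vector $x=A_\bi(t)e$ satisfies $x_2\ne0$ and $|x_1/x_2|\le M$.
\end{lem}

\begin{proof}
Consider Rugh's cone
$$
\Ck=\{z\in\C^d\setminus\{0\}:\ \re(z_p\ov{z_q})\ge0\ \mbox{ for all } p,q\},
$$
and let $S$ be the compact set of its unit vectors. If $B=(b_{kp})$ is a positive matrix and $z\in S$, then for all $k,l$,
\begin{equation}\label{eq-cone}
\re\bigl((Bz)_k\ov{(Bz)_l}\bigr)=\sum_{p,q}b_{kp}b_{lq}\re(z_p\ov{z_q})\ge\sum_p b_{kp}b_{lp}|z_p|^2>0.
\end{equation}
This applies to $B=A_i(t)$ for $t\in[0,1]$. By continuity and compactness, if $\eta$ is small enough, then the left-hand side of \eqref{eq-cone} stays positive for $B=A_i(t)$ and all $i\in\Lam$, $t\in\ov D$, $z\in S$. Hence $A_i(t)\Ck\subset\Ck$ for $t\in\ov D$. Taking $k=l=2$, we also see that $(A_i(t)z)_2\ne0$. So the ratios
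$$
(A_i(t)z)_1\big/(A_i(t)z)_2,\qquad i\in\Lam,
$$
are continuous on $\ov D\times S$, and their moduli are bounded by some $M\ge1$. By homogeneity, the same bound holds on $\ov D\times\Ck$. Finally, $e\in\Ck$, so $A_\bi(t)e=A_{i_1}(t)z$ for some $z\in\Ck$.
\end{proof}

\subsection{Dimension of exceptions along a segment}
For $\bi,\bj\in\Lam^n$ with $i_1\ne j_1$, set
$$
P_{\bi,\bj}(t)=[A_\bi(t)e,\,A_\bj(t)e].
$$
This is a polynomial of degree at most $2n$. The vector $A_\bi(0)e=E_\bi e$ is a positive integer multiple of $(i_1,1,\ldots,1)^{\mathrm t}$, and similarly for $\bj$. Therefore
\begin{equation}\label{eq-zero}
|P_{\bi,\bj}(0)|\ge|i_1-j_1|\ge1.
\end{equation}
Zeros will be counted with multiplicity. We use {\em Jensen's inequality} in the following form: if $f$ is holomorphic in the open unit disc and $a_1,\ldots,a_k$ are among its zeros, then
\begin{equation}\label{eq-Jensen}
|f(0)|\le|a_1\cdots a_k|\cdot\sup|f|.
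\end{equation}

\begin{lem}\label{lem-zeros}
There is a constant $K$, independent of $n$, $\bi$ and $\bj$, such that $P_{\bi,\bj}$ has at most $K$ zeros within distance $\eta$ of $[0,1]$.
\end{lem}

\begin{proof}
Put $x=A_\bi(t)e$ and $y=A_\bj(t)e$. By Lemma~\ref{lem-cone}, the function
$$
F(t)=\frac{x_1}{x_2}-\frac{y_1}{y_2}=\frac{P_{\bi,\bj}(t)}{x_2y_2}
$$
is holomorphic in $D$, has the same zeros there as $P_{\bi,\bj}$, and satisfies $|F|\le2M$. Moreover, $|F(0)|=|i_1-j_1|\ge1$.

Since $D$ is bounded and convex, there is a conformal map $\phi$ of $D$ onto the unit disc with $\phi(0)=0$. Let $r\in(0,1)$ be the maximum of $|\phi|$ on the closed $\eta$-neighborhood of $[0,1]$. If $F$ has $k$ zeros in that neighborhood, then \eqref{eq-Jensen}, applied to $F\circ\phi^{-1}$, gives $1\le 2Mr^k$. So we can take $K=\log(2M)/\log(1/r)$.
\end{proof}

\begin{prop}\label{prop-segment}
The tuple $\Ak(t)$ is separated for all $t\in[0,1]$ outside a set of Hausdorff dimension zero.
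\end{prop}

\begin{proof}
Let $Z_n\subset\C$ be the set of zeros of all the polynomials $P_{\bi,\bj}$ with $\bi,\bj\in\Lam^n$, $i_1\ne j_1$. It has at most $2nm^{2n}$ elements. Let $X$ be the set of $t\in[0,1]$ for which there is no $\kappa\in(0,1)$ such that
\begin{equation}\label{eq-far}
|t-\zeta|\ge\kappa^n\quad\mbox{for all $n\ge1$ and all $\zeta\in Z_n$.}
\end{equation}
For every $\kappa\in(0,1)$, the set $X$ is covered by the discs of radius $\kappa^n$ about the points of $Z_n$, $n\ge1$. For each $s>0$,
$$
\sum_{n\ge1}2nm^{2n}(2\kappa^n)^s\to0\quad\mbox{as }\kappa\to0,
$$
so $X$ has Hausdorff dimension zero.

Now suppose that $t\in[0,1]$ satisfies \eqref{eq-far}, and let $\bi,\bj\in\Lam^n$ with $i_1\ne j_1$. We factor
$$
P_{\bi,\bj}(t)=P_{\bi,\bj}(0)\prod_\zeta\Bigl(1-\frac t\zeta\Bigr),
$$
where $\zeta$ runs over the at most $2n$ zeros of $P_{\bi,\bj}$. Each factor satisfies
$$
\Bigl|1-\frac t\zeta\Bigr|=\frac{|t-\zeta|}{|\zeta|}\ge\frac{|t-\zeta|}{1+|t-\zeta|}\ge\frac12\min\{1,|t-\zeta|\}.
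$$
By Lemma~\ref{lem-zeros}, all but at most $K$ of the factors have modulus at least $\eta/2$. By \eqref{eq-far}, the remaining ones have modulus at least $\kappa^n\eta/2$. Together with \eqref{eq-zero}, this yields
$$
|P_{\bi,\bj}(t)|\ge(\eta/2)^{2n}\kappa^{Kn}.
$$
This is \eqref{eq-sep} for $\Ak(t)$, with $c=\eta^2\kappa^K/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
Conjugation by $T$ preserves null sets in $GL_d(\R)^m$ and in $SL_d(\R)^m$, and it distorts norms by a bounded factor. We may therefore take $\Sig=[0,\infty)^d$, so that $\Xk_{\Sig,m}$ and $\Yk_{\Sig,m}$ are contained in $\Pk$. Let $\Nk\subset\Pk$ be the Borel set of tuples which are not separated. By Lemma~\ref{lem-sep}, it is enough to show that $\Nk$ is negligible in both spaces.

\smallskip

(i) Since $\Pk$ is convex, its intersection with a ray issuing from $\Ek$ is a countable union of segments $[\Ek,\Ak]$ with $\Ak\in\Pk$. By Proposition~\ref{prop-segment}, $\Nk$ meets every such ray in a set of length zero. Integrating in polar coordinates centered at $\Ek$, we conclude that $\Nk$ has Lebesgue measure zero.

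\smallskip

(ii) The map
$$
(0,\infty)^m\times\Yk_{\Sig,m}\to\Pk,\qquad \bigl((\rho_i)_{i\in\Lam},(A_i)_{i\in\Lam}\bigr)\mapsto(\rho_iA_i)_{i\in\Lam},
$$
is a diffeomorphism onto the open set of positive tuples with positive determinants. As separation is unaffected by positive scalars, the preimage of $\Nk$ is $(0,\infty)^m\times(\Nk\cap\Yk_{\Sig,m})$. This preimage is a null set by the proof of (i). By Fubini's Theorem, $\Nk\cap\Yk_{\Sig,m}$ has Haar measure zero. \qed

\section{Appendix: two standard facts}

\subsection{Proof of (\ref{eq-Jensen})}
Let $b(w)=\prod_{j=1}^k(w-a_j)/(1-\ov{a_j}w)$. The quotient $f/b$ is holomorphic in the unit disc, and $|b(w)|\to1$ uniformly as $|w|\to1$. The maximum principle gives $|f/b|\le\sup|f|$. Hence $|f(0)|\le|b(0)|\sup|f|$, which is \eqref{eq-Jensen}. \qed

\subsection{Riemannian metrics}\label{sec-metric}
Let $\varrho$ be a left-invariant Riemannian distance on $GL_d(\R)$ or $SL_d(\R)$. Near the identity it is comparable to the norm distance, so $\varrho(I,B)\ge a\min\{1,\|B-I\|\}$ for some $a>0$ and all $B$ in the group. If $\|A_i\|\le L$ for all $i$, then for $\bi,\bj\in\Lam^n$,
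$$
\varrho(A_\bi,A_\bj)=\varrho(I,A_\bi^{-1}A_\bj)\ge a\min\bigl\{1,\,L^{-n}\|A_\bi-A_\bj\|\bigr\}.
$$
Thus \eqref{eq-dioph} implies the same inequality for $\varrho$, with another constant $c$. \qed

\end{document}
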